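\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\VP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}

\title{Linear stability of the volume product at the simplex:\\ a short proof by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim and Reisner proved that, near a simplex, the volume product grows at least linearly with the Banach--Mazur distance. We give a short proof from first principles. Interpolating the gauge of a body $K$ by linear forms produces a simplex $T$ such that $K$ contains most of the boundary of $T$ and $K^\circ$ contains most of the boundary of $T^\circ$. The theorem then follows from the formula for the volume of a pyramid. As a complement, we find the best constant in the linear estimate.
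\end{abstract}

\section{Introduction}

Let $n\ge2$; on the line every convex body is a simplex. The volume product of a convex body $K\subset\R^n$ is the affine invariant
\[
\VP(K)=\inf_{z\in\inte K}|K|\,|(K-z)^\circ|,
\]
where $|\cdot|$ is volume and $L^\circ=\{y:\langle x,y\rangle\le1\text{ for all }x\in L\}$. Let $\Delta$ be a regular simplex whose vertices $v_0,\dots,v_n$ are unit vectors with sum $0$, and put
\[
p_n=\VP(\Delta)=\frac{(n+1)^{n+1}}{(n!)^2}.
\]
The Banach--Mazur distance $d_{BM}(K,\Delta)$ is the infimum of the numbers $d\ge1$ such that $S\subset K\subset x+dS$ for some simplex $S$ and some $x\in\R^n$. We prove the following theorem.

\begin{theorem}\label{main}
Let $0<c<\frac1{n+1}$. There is $\delta_0=\delta_0(n,c)>0$ such that every convex body $K\subset\R^n$ with $d_{BM}(K,\Delta)=1+\delta$ and $0<\delta<\delta_0$ satisfies
\[
\VP(K)\ge(1+c\delta)\,\VP(\Delta).
\]
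\end{theorem}

Taking, say, $c=1/(n+2)$ gives the main theorem of Kim and Reisner \cite{KR}, namely $\VP(K)\ge\VP(\Delta)+C(n)\delta$ for $0<\delta<\delta(n)$, with $C(n)=p_n/(n+2)$. As in \cite{KR}, the size of the neighbourhood is not computed.

\paragraph{Previous work.}
Nazarov, Petrov, Ryabogin and Zvavitch \cite{NPRZ} proved that the cube is a strict local minimizer of $\VP$ among symmetric bodies. Their method was adapted to the simplex in \cite{KR} and to Hanner polytopes by Kim \cite{Kim}; see the survey \cite{FMZ}. In the plane, B\"or\"oczky, Makai, Meyer and Reisner \cite{BMMR} proved global linear stability.

Mahler's conjecture $\VP(K)\ge p_n$ was proved for $n=2$ by Mahler \cite{Ma} and for $n=3$ by Chen, Li, Xi and Xu \cite{CLXX}. A recent preprint of OpenAI \cite{OAI} presents a long analytic proof in all dimensions, with equality only for simplices. That statement includes strict local minimality, but it gives no rate in $\delta$. We do not use it.

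The only earlier proof of the linear estimate in all dimensions that we know of is the one in \cite{KR}. It has four ingredients:
\begin{enumerate}
\item a Lipschitz estimate for the Santal\'o point and a quadratic estimate for the polar volume;
\item a normalization based on Klee's theorem on circumscribed simplices of minimal volume;
\item four star-shaped polytopes built from the flags of faces of $\Delta$, whose volumes are compared to second order using lemmas from \cite{NPRZ};
\item a case analysis producing a linear gain in $|K|$ or $|K^\circ|$.
\end{enumerate}

\paragraph{What is new.}
We replace these steps by one construction (Lemma~\ref{fit}), which compares $K$ with a single simplex $T$. The volume product of $T$ is at least $p_n$ for \emph{every} centre of polarity, so no rate of convergence is needed for the centre or for $T$.

The construction uses a familiar fact: a convex function lies below a secant line between the two nodes, and above it outside them. We place $n$ nodes in each facet of $\Delta$, close to its vertices. The hyperplanes through the corresponding points of $\partial K$ bound a simplex $T$. Then $T$ lies in $K$ along the middle of each facet, while $K$ lies in $T$ near each vertex. By polarity, the second property puts most of $\partial T^\circ$ in $K^\circ$.

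We keep one idea from \cite{NPRZ,KR}: a point of $K$ or $K^\circ$ that sticks out of a comparison polytope adds a pyramid to the volume. The proof of Theorem~\ref{main} is all in Section~\ref{proof}. Section~\ref{best}, which is not needed for it, adds the following result. To our knowledge it is also new.

\begin{theorem}\label{sharp}
The conclusion of Theorem~\ref{main} holds for every $0<c<1/n$ and fails for every $c>1/n$.
\end{theorem}

\section{Proof of Theorem~\ref{main}}\label{proof}

For a convex body $L$ with $0\in\inte L$, let $\|x\|_L=\min\{r\ge0:x\in rL\}$ be its gauge. It is subadditive and positively homogeneous, and $\|y\|_{L^\circ}=\max_{x\in L}\langle x,y\rangle$. Convergence of bodies is in the Hausdorff metric. If $L_m\to L$, then for each $\eta\in(0,1)$ we have $(1-\eta)L\subset L_m\subset(1+\eta)L$ for large $m$. Hence volumes, gauges and polars converge too.

We need the classical formula for a simplex $T$ and an interior point $z$ with barycentric coordinates $\lambda_0,\dots,\lambda_n$:
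\begin{equation}\label{simplex}
|T|\,|(T-z)^\circ|=\frac1{(n!)^2\,\lambda_0\cdots\lambda_n}\ge p_n .
\end{equation}
To check it, take $T=\conv(0,e_1,\dots,e_n)$ by affine invariance. Then $(T-z)^\circ$ has vertices $(e_1+\dots+e_n)/\lambda_0$ and $-e_i/\lambda_i$. The pyramids with apex $0$ over its facets have volumes $\lambda_i/(n!\,\lambda_0\cdots\lambda_n)$, $0\le i\le n$, and summing gives the identity. The inequality is the arithmetic--geometric mean inequality, with equality only when $z$ is the centroid.

For convex bodies $L,T$ with $0$ in their interiors, define
\[
D(L,T)=\{x\in T:\|x\|_L>\|x\|_T\},\qquad \beta(L,T)=\frac{|D(L,T)|}{|T|}.
\]
The set $D(L,T)$ is the union of the segments $(0,x]$ with $x\in\partial T\setminus L$. Thus $\beta(L,T)$ is the fraction of $\partial T$ that $L$ misses, measured by cone volume.

\subsection{The interpolating simplex}

\begin{lemma}\label{fit}
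Let $K_m\to\Delta$ be convex bodies and let $\eps>0$. There are simplices $T_m\to\Delta$ such that, for all large $m$,
\[
\beta(K_m,T_m)\le\eps\qquad\text{and}\qquad\beta(K_m^\circ,T_m^\circ)\le\eps .
\]
\end{lemma}

\begin{proof}
Fix $\tau\in(0,1)$ with $1-(1-\tau)^{n-1}<\eps$. Let $F_i$ be the facet of $\Delta$ opposite $v_i$, let $g_i$ be its centroid, and put
\[
u_{ij}=(1-\tau)v_j+\tau g_i\qquad(j\ne i).
\]
For each $i$, these $n$ points are the vertices of a slightly shrunken copy of $F_i$, and they form a basis of $\R^n$. They do not depend on $m$.

Write $K=K_m$. Define linear forms $\ell_0,\dots,\ell_n$ and a set $T=T_m$ by
\[
\ell_i(u_{ij})=\|u_{ij}\|_K\quad(j\ne i),\qquad T=\{x:\ell_i(x)\le1\text{ for all }i\}.
\]
As $m\to\infty$ we have $\|u_{ij}\|_K\to1$, so $\ell_i$ tends to the linear form that equals $1$ on $F_i$. Hence $T$ is a simplex for large $m$, with $\|\cdot\|_T=\max_i\ell_i$, and $T\to\Delta$.

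\emph{The first inequality.} Let $C$ be the set of points of the form $x=\sum_{j\ne i}b_ju_{ij}$, for some $i$ and some $b_j\ge0$. For such a point, subadditivity gives
\[
\|x\|_K\le\sum_{j\ne i}b_j\|u_{ij}\|_K=\ell_i(x)\le\|x\|_T .
\]
So $D(K,T)$ misses the fixed set $C$, and
\[
\beta(K,T)\le\frac{|T\setminus C|}{|T|}\longrightarrow\frac{|\Delta\setminus C|}{|\Delta|}=1-(1-\tau)^{n-1}<\eps .
\]

\emph{The second inequality.} For almost every $y\in\R^n$, the function $\langle\cdot,y\rangle$ has a unique maximizer on $\Delta$, a vertex $v_j$. Fix such a $y$, and let $x=x_m$ maximize $\langle\cdot,y\rangle$ on $K$. Every limit point of $(x_m)$ is a maximizer on $\Delta$, so $x\to v_j$. We claim that $x\in T$ for large $m$.

Since $v_j=-\sum_{k\ne j}v_k$, we have $\ell_j(x)\to-n<1$. Now let $i\ne j$. The point $g_i$ is the average of the $u_{ik}$, so
\[
(1-\tau)v_j=u_{ij}-\frac\tau n\sum_{k\ne i}u_{ik}.
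\]
Thus, in the basis $(u_{ik})_{k\ne i}$, the $j$th coordinate of $v_j$ is strictly positive and all the others are strictly negative. For large $m$ the same is true of $x$, that is,
\[
b_ju_{ij}=x+\sum_{k\ne i,j}b_ku_{ik}\qquad\text{with all coefficients positive.}
\]
Subadditivity now gives
\[
\ell_i(x)=b_j\|u_{ij}\|_K-\sum_{k\ne i,j}b_k\|u_{ik}\|_K\le\|x\|_K\le1 ,
\]
which proves the claim.

It follows that $\|y\|_{K^\circ}=\langle x,y\rangle\le\|y\|_{T^\circ}$ for large $m$. So the indicator functions of the sets $D(K^\circ,T^\circ)$ tend to $0$ almost everywhere. These sets lie in $T^\circ$, and $T^\circ\to\Delta^\circ$. By bounded convergence, $\beta(K^\circ,T^\circ)\to0$.
\end{proof}

\subsection{Volume lost and volume gained}

\begin{lemma}\label{volume}
Let $T$ be a simplex and $L$ a convex body, both with $0$ in the interior. Suppose that the barycentric coordinates of $0$ in $T$ are all at least $\alpha$, and that $\beta(L,T)\le\eps<\alpha$. Let $s,t$ be the least nonnegative numbers with $T\subset(1+s)L$ and $L\subset(1+t)T$. Then
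\[
\frac{|L|}{|T|}\ge1+(\alpha-\eps)t-n\eps s .
\]
\end{lemma}

\begin{proof}
Put $D=D(L,T)$. We have $T\setminus L\subset D$ and $(1+s)^{-1}D\subset D\cap L$. Hence
\[
|T\setminus L|\le\bigl(1-(1+s)^{-n}\bigr)|D|\le n\eps s\,|T| .
\]
It remains to show that $|L\setminus T|\ge(\alpha-\eps)t\,|T|$, and we may assume $t>0$. By minimality of $t$, some point $q\in L$ lies on $(1+t)F$ for a facet $F$ of $T$. The pyramid with base $F$ and apex $0$ has volume at least $\alpha|T|$. Removing $D$ from it leaves the pyramid with base $F\cap L$ and apex $0$, which therefore has volume at least $(\alpha-\eps)|T|$. The pyramid with the same base $F\cap L$ and apex $q$ is $t$ times as high. It lies in $L$ and meets $T$ only in its base.
\end{proof}

\subsection{Conclusion}

Choose $\alpha<\frac1{n+1}$ and $\eps>0$ such that $\gamma:=\alpha-(n+1)\eps>c$. If Theorem~\ref{main} fails, there are convex bodies $K_m$ and points $z_m\in\inte K_m$ with
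\begin{equation}\label{bad}
d_{BM}(K_m,\Delta)=1+\delta_m,\qquad 0<\delta_m\to0,\qquad |K_m|\,|(K_m-z_m)^\circ|<(1+c\delta_m)p_n .
\end{equation}
After affine maps, $K_m$ lies in $\Delta$ and contains a homothetic copy of $\Delta$ whose ratio tends to $1$. So $K_m\to\Delta$. Since $(\Delta-z_m)^\circ\subset(K_m-z_m)^\circ$, we get
\[
\limsup_{m\to\infty}|\Delta|\,|(\Delta-z_m)^\circ|\le p_n .
\]
By \eqref{simplex}, the product of the barycentric coordinates of $z_m$ tends to its maximum on $\Delta$, which is attained only at $0$. Thus $z_m\to0$. Replacing $K_m$ by $K_m-z_m$, we may assume that $z_m=0$ and still $K_m\to\Delta$.

Take $T_m$ from Lemma~\ref{fit}, let $m$ be large, and drop the index. The barycentric coordinates of $0$ in $T$ tend to $\frac1{n+1}$, so they exceed $\alpha$. Let $s,t$ be the least nonnegative numbers with
\[
T\subset(1+s)K,\qquad K\subset(1+t)T .
\]
Then $s,t\to0$, because $K$ and $T$ both tend to $\Delta$. Since $T$ is a simplex, $1+\delta\le(1+s)(1+t)$, and so $s+t\ge(1-o(1))\delta$.

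Passing to polars interchanges $s$ and $t$. By \eqref{simplex}, and by Lemma~\ref{volume} applied to $(K,T)$ and to $(K^\circ,T^\circ)$,
\begin{equation}\label{product}
\begin{aligned}
\frac{|K|\,|K^\circ|}{p_n}\ge\frac{|K|}{|T|}\cdot\frac{|K^\circ|}{|T^\circ|}
&\ge\bigl(1+(\alpha-\eps)t-n\eps s\bigr)\bigl(1+(\alpha-\eps)s-n\eps t\bigr)\\
&=1+(\gamma+o(1))(s+t).
\end{aligned}
\end{equation}
Both factors tend to $1$, so multiplying the two bounds is legitimate. As $\gamma>c$, the last expression exceeds $1+c\delta$ for large $m$. This contradicts \eqref{bad} and proves Theorem~\ref{main}. \qed

\section{Complement: the best constant}\label{best}

We now prove Theorem~\ref{sharp}. Recall that if $\mu_0,\dots,\mu_n$ are the barycentric coordinate functions of a simplex, then its positive homothetic copies are the sets $\{\mu_i\ge r_i\text{ for all }i\}$ with $\sum r_i<1$. The ratio of such a copy is $1-\sum r_i$.

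\subsection*{Every $c<1/n$ works}

We use one pyramid for each facet. In Lemma~\ref{volume}, write $T=\{\ell_i\le1\text{ for all }i\}$ with $\ell_i$ linear, and put $t_i=\max(0,\max_L\ell_i-1)$. For each $i$ with $t_i>0$, take the pyramid with base $L\cap T\cap\{\ell_i=1\}$ and apex at a maximizer of $\ell_i$ on $L$. As before, its volume is at least $(\alpha-\eps)t_i|T|$. On this pyramid,
\[
(\ell_i-1)/t_i\ge(\ell_k-1)/t_k\qquad\text{whenever }t_k>0,
\]
because this holds on the base and at the apex. So any two of the pyramids are separated by a hyperplane. Hence Lemma~\ref{volume} holds with $t=\max t_i$ replaced by $\sum t_i$.

Repeat the concluding argument of Section~\ref{proof}, now choosing $\alpha,\eps$ so that $\gamma>\frac{n}{n+1}c$. Let $t_i$ be the numbers above for $(K,T)$, and $s_j$ those for $(K^\circ,T^\circ)$. Thus $s_j=\max(0,\|w_j\|_K-1)$, where $w_j$ is the vertex of $T$ opposite the facet $\ell_j=1$. Put $\bar s=\sum s_j\ge s$ and $\bar t=\sum t_i\ge t$; both tend to $0$. In place of \eqref{product} we get
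\begin{equation}\label{product2}
|K|\,|K^\circ|/p_n\ge1+(\gamma+o(1))(\bar s+\bar t).
\end{equation}

The barycentric coordinate functions of $T$ are $\mu_i=\alpha_i(1-\ell_i)$, where $\alpha_i=\mu_i(0)\to\frac1{n+1}$. So $K\subset\{\mu_i\ge-\alpha_it_i\text{ for all }i\}$. On the other hand, $K$ contains the simplex $T'$ with vertices $w_j/(1+s_j)$. On the $i$th facet of $T'$ we have
\[
\mu_i\le r_i:=\alpha_i\sum_{j\ne i}s_j .
\]
For large $m$, the convex set $\{\mu_i>r_i\text{ for all }i\}$ contains the point $0\in\inte T'$ and misses $\partial T'$. So it lies in $T'\subset K$. Therefore
\[
\delta\le\frac{1+\sum\alpha_it_i}{1-\sum r_i}-1
=(1+o(1))\frac{\bar t+n\bar s}{n+1}
\le\Bigl(\frac n{n+1}+o(1)\Bigr)(\bar s+\bar t).
\]
Together with \eqref{product2}, this contradicts \eqref{bad}.

\subsection*{No $c>1/n$ works}

It was observed in \cite{BMMR} that truncating all the vertices of a simplex shows the linear order to be optimal. For the constant, we truncate only one. Let $\lambda_i$ be the barycentric coordinate functions of $\Delta$, let $h\downarrow0$, and put
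\[
K_h=\Delta\cap\{\lambda_0\le1-h\}=\Delta\cap\Bigl\{\langle\cdot,v_0\rangle\le1-\tfrac{n+1}nh\Bigr\}.
\]
The point $v_0$ is the centroid of a facet of $\Delta^\circ=-n\Delta$. For small $h$, the body $K_h^\circ$ is $\Delta^\circ$ together with the pyramid over that facet with apex $v_0/(1-\frac{n+1}nh)$. Hence
\[
\VP(K_h)\le|\Delta|\,|K_h^\circ|=\bigl(1+h/n+O(h^2)\bigr)p_n .
\]
Since $d_{BM}(K_h,\Delta)\to1$, it suffices to show that $d_{BM}(K_h,\Delta)\ge1+h-o(h)$.

Choose a simplex $S\subset K_h$ such that $K_h$ lies in a translate of $dS$, where $1\le d\le d_{BM}(K_h,\Delta)+h^2$. Then $S\to\Delta$, so its vertices $w_j$ can be labelled to satisfy $w_j\to v_j$. Let $\mu_j$ be the barycentric coordinate functions of $S$, and put
\[
a_{ij}=\lambda_i(w_j)-\lambda_i(v_j),\qquad M=\sum_i\max_{j\ne i}a_{ij}.
\]
We have $a_{ij}\ge0$ for $i\ne j$, and $\sum_ia_{ij}=0$. So $|a_{ij}|\le M$ for all $i,j$, and in particular $M\ge1-\lambda_0(w_0)\ge h$. Evaluating at the vertices of $S$ shows that
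\[
\lambda_i=\mu_i+\sum_ka_{ik}\mu_k .
\]

Given $i\ne j$, there are points $x\in K_h$ with $\lambda_i(x)=0$ and $x\to v_j$. Indeed, take $x=v_j$ if $j\ne0$, and $x=(1-h)v_0+hv_l$ with $l\notin\{0,i\}$ if $j=0$. Then $\mu_j(x)\to1$ and $\mu_k(x)\to0$ for $k\ne j$, so the last identity gives $-\mu_i(x)=a_{ij}+o(M)$. Consequently
\[
d-1\ge\sum_i\max_{K_h}(-\mu_i)\ge(1-o(1))M\ge(1-o(1))h .
\]
This completes the proof of Theorem~\ref{sharp}. \qed

\end{document}
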